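\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\lft}{\operatorname{left}}
\newcommand{\rgt}{\operatorname{right}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\Surf}{\mathcal{S}}
\renewcommand{\phi}{\varphi}

\title{A tight max-flow min-multicut theorem\\ for integral flows on embedded graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to a constant factor, the integrality gap of the maximum multiflow problem when the supply and demand edges are embedded together on an orientable surface of genus $g$. Our algorithm runs in polynomial time, and finds an integral multiflow and a multicut whose values are within a factor of $O(g)$ of each other. Huang, Mari, Mathieu, and Vygen [DCG 2023] showed that the integrality gap is $\Omega(g)$ and $O(g^2\log g)$, gave an $O(g^2)$-approximation algorithm, and left open whether a quadratic dependence on the genus is necessary. Our result implies that the gap is $\Theta(g)$, and improves the approximation factor to $O(g)$.

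We also prove the same tight bound for vertex-disjoint paths and vertex multicuts. Both results rest on a decomposition of the demand edges into ribbons, a structure that Erickson and Sidiropoulos introduced for the asymmetric traveling salesman problem.
\end{abstract}

\section{Introduction}

The maximum integral multiflow problem is a basic routing problem, which contains the maximum edge-disjoint paths problem as a special case. An instance consists of an undirected \emph{supply graph} $G=(V,E)$, capacities $u:E\to\mathbb{Z}_{>0}$, and a set $D$ of \emph{demand edges}, each joining two distinct vertices. A \emph{$D$-path} is a path in $G$ between the two ends of a demand edge. An \emph{integral multiflow} is a multiset of $D$-paths that uses every $e\in E$ at most $u(e)$ times, and the goal is to maximize its \emph{value}, the number of paths. A \emph{multicut} is a set $F\subseteq E$ that meets every $D$-path. Its capacity $u(F)$ bounds the value of every multiflow from above.

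Garg, Vazirani, and Yannakakis \cite{GVY} showed that this bound can be arbitrarily weak, even if $G$ is planar. The situation is better if $G+D=(V,E\cup D)$ is planar. The problem remains NP-hard \cite{MP}, but Garg, Kumar, and Seb\H{o} \cite{GKS}, and Huang et al.~\cite{HMMSV}, proved that the two optima are then within a constant factor.

Huang, Mari, Mathieu, and Vygen \cite{HMMV} considered the case where $G+D$ is embedded on an orientable surface of genus $g$. They bounded the integrality gap of the natural LP by $O(g^2\log g)$, deduced a larger polynomial bound on the ratio between multicuts and integral multiflows, and gave an $O(g^2)$-approximation algorithm. They also observed a lower bound of $\Omega(g)$ on the gap, and left the true dependence on $g$ open. Schlomberg, Thiele, and Vygen \cite{STV} extended the method to vertex-disjoint paths and to other cycle packing problems. As far as we know, all previous upper bounds for the two path problems are at least quadratic in $g$.

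We show that the dependence is linear, even when the flow is compared with a multicut instead of the LP.

\begin{theorem}\label{thm:main}
There is a polynomial-time algorithm which, given an instance $(G,u,D)$ and an embedding of $G+D$ on an orientable surface of genus $g\ge1$, computes an integral multiflow of some value $N$, and a multicut of capacity $O(g)\cdot N$.
\end{theorem}

The LP optimum lies between these two quantities, so the known lower bound is matched.

\begin{corollary}\label{cor:gap}
On these instances, the maximum integral multiflow problem has a polynomial-time $O(g)$-approximation algorithm. The worst-case integrality gap of the multiflow LP is $\Theta(g)$, and so is the worst-case ratio between a minimum multicut and a maximum integral multiflow.
\end{corollary}

The corollary also covers the variant in which each demand may be served only once: subdivide each demand edge, and make one half a supply edge of capacity $1$. Orientability cannot be dropped, since the gap is unbounded on the projective plane (see Section~\ref{sec:LP}).

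Our last result is the analogous statement for vertices. Here disjoint paths may not share their ends, and a multicut may contain ends of demand edges.

\begin{theorem}\label{thm:vertex}
There is a polynomial-time algorithm which, given an embedding of $G+D$ on an orientable surface of genus $g\ge1$, computes some number $N$ of vertex-disjoint $D$-paths, and a set of $O(g)\cdot N$ vertices that meets every $D$-path. The factor $O(g)$ is best possible up to a constant.
\end{theorem}

\subsection{An outline of the algorithm}

\paragraph{Previous work on rounding the multiflow LP.}
Every $D$-path forms a cycle with its demand edge. The algorithm of \cite{HMMV} uncrosses the cycles of a fractional solution until any two cross at most once. Separating cycles are rounded much as in the plane. The other cycles are grouped by homotopy class, and a single class can be rounded with a constant loss. The number of classes is $O(g^2\log g)$ by a theorem of Greene \cite{Greene}, which Aougab and Gaster \cite{AG} improved to $O(g^2)$. This count cannot be lowered further, because quadratically many classes can pairwise cross at most once \cite{MRT}.

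\paragraph{Ribbons of demands.}
We group the demand edges instead of the cycles. The idea comes from the work of Erickson and Sidiropoulos \cite{ES} on Asymmetric TSP. They contract connected subgraphs, collect the edges that run side by side into \emph{ribbons}, and use Euler's formula to show that there are few ribbons, so that one of them is heavy. We apply this to the demand edges, with the components of the supply graph in the role of the contracted subgraphs. Once the separating cycles have been destroyed, the demands of all non-planar components form only $O(g)$ ribbons. If no cheap multicut exists, then one of these ribbons must be expensive to disconnect.

\paragraph{How do we route a heavy ribbon?}
The fractional paths of one ribbon may lie in many homotopy classes, so we construct new paths. Suppose that we aim for $k$ of them. We first delete supply edges of total capacity $O(gk)$, so that no narrow handle remains. We then take a single route for the ribbon, running alongside a shortest path in the dual graph. Either $k$ paths fit in the homology class of this route, or there is an obstruction in the dual graph. Since the route follows a shortest path, the obstruction can be shortened to capacity $O(k)$. Since no narrow handle remains, the short obstruction meets all paths of the ribbon, whatever their homology class.

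\subsection{Preliminaries}

We use standard facts on embedded graphs, which can be found in \cite{MT}. Graphs may have loops and parallel edges. Every edge has two \emph{darts} $a$ and $-a$, one for each direction. An embedding of a connected graph on an orientable surface is described by the cyclic order of the darts around each vertex. These orders partition the darts into closed walks, which we identify with the \emph{faces}. We write $\lft(a)$ for the face containing $a$, and $\rgt(a)=\lft(-a)$.

A connected subgraph inherits the cyclic orders. When we speak of the faces, the dual, or the genus of a subgraph, we always mean those of this inherited cellular embedding. Its surface is obtained from a small neighborhood of the subgraph by attaching a disk to every boundary curve. The components of $G+D$ can be treated separately, so we assume that $G+D$ is connected, and cellularly embedded on an orientable surface $\Surf$ of genus $g\ge0$.

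A \emph{circulation} is a rational function $f$ on the darts, with $f(-a)=-f(a)$, that sums to zero over the darts leaving each vertex. A closed walk defines a circulation by counting traversals with signs. A function $\phi$ on the faces defines the circulation
\[
\partial\phi(a)=\phi(\lft(a))-\phi(\rgt(a)).
\]
The quotient of the space of circulations by the space of all $\partial\phi$ is the \emph{homology space}. By Euler's formula it has dimension $2g$.

The dual graph has a dart $a^*$ from $\rgt(a)$ to $\lft(a)$ for every dart $a$. For a dual walk $\beta=(a_1^*,\ldots,a_\ell^*)$ we put $\langle\beta,f\rangle=\sum_i f(a_i)$. If $\beta$ is closed, then $\langle\beta,\partial\phi\rangle=0$ for every $\phi$.

Finally, by Heawood's bound there is an integer $h=O(\sqrt{g+1})$ such that every simple graph of genus at most $g$ has a vertex of degree less than $h$. Such a graph can be greedily colored with $h$ colors, and it has at most $h$ times as many edges as vertices.

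\subsection{Organization}
Section~\ref{sec:LP} states the LP and recalls the lower bound. Section~\ref{sec:pockets} deals with separating cycles, and Section~\ref{sec:ribbons} splits the remaining demands into ribbons. Section~\ref{sec:thick} removes the narrow handles. Section~\ref{sec:route} contains the main step, which either routes or cuts a ribbon. The theorems are proved in Section~\ref{sec:algorithm}.

\section{The multiflow LP relaxation}\label{sec:LP}

The relaxation has one variable for each $D$-path $P$.
\begin{center}
\begin{tabular}{|lll|}
\hline
\multicolumn{3}{|l|}{Multiflow LP}\\
\hline
$\max$ & $\sum_P x(P)$ & \\
s.t. & $\sum_{P\ni e}x(P)\le u(e)$ & for all $e\in E$\\
 & $x(P)\ge0$ & for all $D$-paths $P$\\
\hline
\end{tabular}
\end{center}
Our algorithm does not solve this LP. We include the following example, due to \cite{GVY} and used for surfaces in \cite{HMMV}, to show that our bounds are tight.

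\begin{lemma}\label{lem:lower}
For every $g\ge1$ there is an instance with unit capacities, and with $G+D$ of genus at most $g$, in which any two $D$-paths share an edge, the LP has value at least $g/2$, and at least $g/2$ vertices are needed to meet all $D$-paths.
\end{lemma}
\begin{proof}
Draw $g$ pairwise crossing chords in a disk, with distinct ends and no triple point. Replace every crossing by two vertices of degree $3$, joined by an edge that both chords use. This gives a plane graph $G$. Join the ends of each chord by a demand edge, using one handle for each.

Any two $D$-paths share a vertex, by planarity. They therefore share an edge, since their ends are leaves and all degrees are at most $3$. On the other hand, every edge and every vertex lies on at most two chords. This gives the bound on vertices, and shows that $x=1/2$ on each chord is feasible.
\end{proof}

The demand edges of this example can also be drawn without crossings in a M\"obius band attached to the disk. Hence no bound holds on non-orientable surfaces.

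\section{Removing the separating cycles}\label{sec:pockets}

A set $U$ of faces of $G+D$ is a \emph{pocket} if exactly one demand edge has one side in $U$ and the other side outside $U$. Let $\delta(U)$ be the set of \emph{supply} edges with exactly one side in $U$. Together with that demand edge, $\delta(U)$ forms a subgraph in which all degrees are even. Thus $\delta(U)$ contains a $D$-path.

An edge or a vertex \emph{splits} $U$ if it is incident with a face in $U$ and with a face outside $U$. The vertices that split a pocket $U$ are exactly the ends of the edges in $\delta(U)$.

In this section we split all pockets at a small cost. The methods are known, and we give the proofs in the form that we need. We start with the primal-dual algorithm of Williamson et al.~\cite{WGMV}. It was applied to plane multiflows in \cite{GKS}, and the count for vertices follows Chekuri, Ene, and Vakilian \cite{CEV}. To treat both cases together, let the \emph{elements} be either the supply edges, weighted by $u$, or the vertices, each of weight $1$.

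\begin{lemma}\label{lem:pd}
In polynomial time we can find a set $F$ of elements that splits every pocket, a laminar family $\mathcal{L}$ of pockets, each connected in the dual graph, and numbers $y_U>0$ for $U\in\mathcal{L}$, with the following properties.
\begin{enumerate}
\item For each element, the sum of $y_U$ over the sets $U$ that it splits is at most its weight.
\item The weight of $F$ is at most $4\sum_U y_U$ for edges, and at most $3h\sum_U y_U$ for vertices.
\end{enumerate}
\end{lemma}
\begin{proof}
Complements of pockets are pockets. Moreover, for any pockets $U,U'$,
\begin{equation}\label{eq:uncross}
U\cap U',\ U\cup U'\ \text{ are both pockets,}\quad\text{or}\quad U\setminus U',\ U'\setminus U\ \text{ are both pockets.}
\end{equation}
Indeed, $U$ and $U'$ divide the faces into four parts. If the two pockets have the same demand edge, then its dual joins two opposite parts. Otherwise the two dual edges form a path of length two between opposite parts. In both cases these opposite parts are pockets.

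Start with $F=\emptyset$ and $y=0$. Call a pocket \emph{open} if no element of $F$ splits it, and \emph{active} if it is a minimal open pocket. In each round, raise $y$ uniformly on the active sets until a further increase would violate the constraint of some element, and add that element to $F$. When no open pocket remains, scan $F$ in reverse order, and remove each element that is not needed to split all pockets. Let $\mathcal{L}$ be the support of $y$.

To find the active sets, take the graph on the faces formed by the duals of the demand edges, and identify the faces at each element of $F$. Every bridge divides its component into two sides, and the active sets are the minimal such sides. By \eqref{eq:uncross}, an active set is contained in, or disjoint from, every open pocket. Hence the active sets of a round are disjoint, and $\mathcal{L}$ is laminar. An active set is connected in the dual graph, since its component that touches its demand edge is again an open pocket.

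From now on $F$ denotes the final set. Fix a round, and let $\alpha$ be its number of active sets. We claim that at most $2\alpha$ elements of $F$ split an active set. Each such element was added in this round or later, and survived the reverse scan. It therefore has a \emph{witness}: a pocket, open at the start of the round, that no other element of $F$ splits.

Suppose that two witnesses cross, meaning that all four parts are non-empty. Replace them by the pair given by \eqref{eq:uncross}. No element splits more of the new sets than of the old ones, and each new set is split by $F$. So the new sets are witnesses for the same two elements. The sum of $|U|\cdot|\overline U|$ over all witnesses decreases, so we may assume that no two witnesses cross.

The witnesses then correspond to the edges of a tree whose nodes partition the faces, with empty nodes allowed. Every active set lies within one node, and every leaf contains an active set. Hence the degrees of the nodes that contain active sets sum to at most $2\alpha$. The faces at one of our elements lie in the two nodes joined by the tree edge of its witness, and one of these nodes contains an active set. This proves the claim.

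Now count the pairs consisting of an active set and an element of $F$ that splits it. For edges there are at most $4\alpha$ pairs. For vertices, the dual edges and the vertex--face incidences can be drawn together on $\Surf$ without crossings. Contracting the active sets shows that the pairs form a simple graph of genus at most $g$ on at most $3\alpha$ nodes. So there are at most $3h\alpha$ pairs. All elements of $F$ have tight constraints, and summing over the rounds gives the second property.
\end{proof}

Next we turn $y$ into paths. For edges we use total unimodularity and coloring, as in \cite{GKS,HMMV}. For vertices we use the sampling argument of Clarkson and Shor \cite{CS}, in the manner of Chan and Har-Peled \cite{CH}; see \cite{STV} for another rounding of laminar families.

\begin{lemma}[Splitting the pockets]\label{lem:pockets}
In polynomial time we can compute:
\begin{enumerate}
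\item[(a)] a set $F\subseteq E$ that splits every pocket, and an integral multiflow of value at least $u(F)/(12h)$;
\item[(b)] a set $F\subseteq V$ that splits every pocket, and at least $|F|/(3h(8h+9))$ vertex-disjoint $D$-paths.
\end{enumerate}
If $g=0$, then in both cases $F$ meets every $D$-path.
\end{lemma}
\begin{proof}
On the sphere, a $D$-path and its demand edge bound a pocket, which gives the last statement. For the rest, take $F$, $\mathcal{L}$, and $y$ from Lemma~\ref{lem:pd}. We regard a laminar family as a rooted forest, whose roots count as siblings.

(a) Let $e\in E$ have sides $p$ and $q$. The sets that $e$ splits form two chains: those containing $p$ but not $q$, and those containing $q$ but not $p$. Consider the vectors $z\ge0$ on $\mathcal{L}$ whose sum over each of these chains is at most $u(e)$, for all $e$. Each chain is a vertical path of the forest, so the constraint matrix is a network matrix, and is totally unimodular. Since $y$ is feasible, we can find an integral feasible $z$ with $\sum z_U\ge\sum y_U$.

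Replace every $U$ by $z_U$ nested copies, stored implicitly. In the resulting forest, classify the copies by their depth modulo $3$, and keep the largest class. An edge $e$ splits at most $2\lceil u(e)/3\rceil$ kept copies. This is at most $u(e)$ unless $u(e)=1$.

Say that two kept copies conflict if an edge of capacity $1$ splits both. Each is then the only copy in its chain, so the two have the same proper ancestors, and are siblings. Siblings are disjoint connected sets of faces. Thus every component of the conflict graph is a minor of the dual graph, and the conflict graph is $h$-colorable. Keep the largest color class, and choose a $D$-path in $\delta(U)$ for each remaining copy $U$. This is a multiflow of value at least $\sum y_U/(3h)\ge u(F)/(12h)$.

(b) Say that two sets conflict if some vertex splits both. Fix a non-empty $\mathcal{L}'\subseteq\mathcal{L}$, and sample each $U\in\mathcal{L}'$ independently with probability $y_U/2$. Call a sampled pair \emph{exposed} if some vertex splits these two sets and no other sampled set. By the first property in Lemma~\ref{lem:pd}, a conflicting pair $U,U'$ is sampled and exposed with probability at least $y_Uy_{U'}/8$.

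In the forest of the sample, an exposed pair consists of a parent and a child, or of two siblings. Indeed, the exposing vertex would split any set lying between two nested sets, and any set containing just one of two disjoint sets. The exposed pairs within one group of siblings form a graph of genus at most $g$, since each can be drawn through its own exposing vertex. So there are at most $h+1$ exposed pairs per sampled set. Taking expectations,
\[
\sum_{\{U,U'\}\subseteq\mathcal{L}'\text{ in conflict}}y_Uy_{U'}\le4(h+1)\sum_{U\in\mathcal{L}'}y_U .
\]
Hence some $U\in\mathcal{L}'$ conflicts with sets of total $y$-value at most $8(h+1)$. Also $y_U\le1$. Starting with $\mathcal{L}'=\mathcal{L}$, repeatedly select such a set, and remove it together with the sets that it conflicts with. We select at least $\sum y_U/(8h+9)$ sets, and their $D$-paths are vertex-disjoint.
\end{proof}

\section{Ribbon decompositions of the demands}\label{sec:ribbons}

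A spanning subgraph $G'$ of $G$ is \emph{pocket-free} if it omits an edge of $\delta(U)$ for every pocket $U$. Pockets always refer to the embedding of the whole graph $G+D$, so this property is preserved when more edges are deleted.

For a component $K$ of $G'$, let $K^+$ consist of $K$ and the demand edges with both ends in $K$. We call $K$ \emph{flat} if $K^+$ has genus $0$. The next definition adapts the ribbons of \cite{ES}.

\begin{definition}[Ribbon]
A \emph{ribbon} of $K$ is a sequence $d_1,\ldots,d_m$ of darts of distinct demand edges of $K^+$, such that for every $j<m$ some face of $K^+$ has $d_j$ and $-d_{j+1}$ as its only demand darts.
\end{definition}

\begin{lemma}\label{lem:ribbons}
Let $G'$ be pocket-free. In polynomial time, the demand edges of the graphs $K^+$, over all non-flat components $K$, can be partitioned into at most $10g$ ribbons in total.
\end{lemma}
\begin{proof}
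Let $K_1,K_2,\ldots$ be the non-flat components. Let $g_i\ge1$ be the genus of $K_i^+$, and let $b_i$ be the number of faces of $K_i^+$ with exactly one demand dart.

In the dual of $K_i^+$, let $J_i$ be the subgraph formed by the duals of the demand edges. It has $b_i$ leaves. Deleting from the dual graph the edges dual to a spanning tree of $K_i$ leaves a connected graph of cycle rank $2g_i$. This graph contains $J_i$, so $J_i$ has cycle rank at most $2g_i$.

Partition the edges of $J_i$ into maximal trails whose internal vertices have degree $2$. Each trail gives a ribbon. A component of $J_i$ that is a cycle gives one trail. Consider any other component, with cycle rank $c$ and with $b$ leaves, and suppose that suppressing its vertices of degree $2$ leaves $n'$ vertices and $m'$ edges. Then $m'=n'+c-1$ and $2m'\ge3n'-2b$, so $m'\le3c+2b$. The number of ribbons is therefore at most
\begin{equation}\label{eq:count}
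\sum_i(6g_i+2b_i).
\end{equation}

Take disjoint small neighborhoods of the graphs $K_i^+$ in $\Surf$, and cut $\Surf$ along all their boundary curves. Let $\Gamma$ be the connected graph with a node for each resulting piece and an edge for each curve, and let $\rho$ be its cycle rank. The genus of $\Surf$ equals $\rho$ plus the sum of the genera of the pieces, so $\rho+\sum_i g_i\le g$.

Consider a face of $K_i^+$ with exactly one demand dart. We claim that its curve does not separate $\Surf$. Otherwise the facial walk is null-homologous modulo $2$, so the edges that it uses an odd number of times form the boundary of a set $U$ of faces of $G+D$. Then $U$ is a pocket with $\delta(U)\subseteq E(G')$, a contradiction.

Thus these curves are not bridges of $\Gamma$. Delete the bridges of $\Gamma$, and then the isolated nodes. In the remaining graph all degrees are at least $2$, and the sum of $\deg-2$ over all nodes is at most $2\rho$. Hence $\sum_i\max\{b_i-2,0\}\le2\rho$. Since $g_i\ge1$, we obtain
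\[
\sum_i b_i\le2\rho+2\sum_i g_i\le2g .
\]
So \eqref{eq:count} is at most $6g+4g$.
\end{proof}

\section{Computing a thick subgraph}\label{sec:thick}

We now make precise what it means to have no narrow handles. For a spanning subgraph $G'$ of $G$, the \emph{$G'$-length} of a walk in the dual of $G+D$ is the total capacity of the edges of $G'$ that it crosses, counted with multiplicity. Demand edges and deleted edges are crossed for free.

\begin{definition}[Thickness]
The graph $G'$ is \emph{$w$-thick} if $\langle\beta,f\rangle=0$ for every closed dual walk $\beta$ of $G'$-length less than $w$, and every circulation $f$ supported on $G'$.
\end{definition}

\begin{lemma}\label{lem:thick}
For any $w>0$, any spanning subgraph of $G$ can be made $w$-thick in polynomial time by at most $2g$ rounds of edge deletions, each of total capacity less than $w$. The bound on the number of rounds remains valid if additional edges are deleted between rounds.
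\end{lemma}
\begin{proof}
While the current graph $G'$ is not $w$-thick, take a walk $\beta$ that violates the definition, and delete the edges of $G'$ that it crosses. Consider the image, in the homology space, of the circulations supported on $G'$. The linear functional $\langle\beta,\cdot\rangle$ is non-zero on this image before the round, and zero on it afterwards. So the dimension of the image drops in every round. It starts at no more than $2g$, and deletions never increase it.

To find $\beta$ we use Thomassen's method of fundamental cycles \cite{Tho}. For each dual vertex $r$, compute a shortest-path tree rooted at $r$. For each dual dart $a^*$, let $\beta_{r,a}$ be the closed walk that follows the tree from $r$ to the start of $a^*$, traverses $a^*$, and returns along the tree. If a violating walk $\beta$ passes through $r$, then $\langle\beta,f\rangle$ is the sum of $\langle\beta_{r,a},f\rangle$ over the darts $a^*$ of $\beta$, and none of these walks is longer than $\beta$. So one of them is also violating. It suffices to test all walks $\beta_{r,a}$ against a cycle basis of $G'$.
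\end{proof}

\section{From ribbons to paths}\label{sec:route}

This section shows that, in a thick graph, a single ribbon can be routed or cut with a loss that does not depend on the genus. We describe the flows of a fixed homology class by potentials on the faces, following Hassin \cite{Hassin} in the plane, and Chambers, Erickson, and Nayyeri \cite{CEN} on surfaces. The use of a shortest curve as a guide is in the spirit of the construction of disjoint homotopic cycles by Brunet, Mohar, and Richter \cite{BMR}.

\begin{lemma}[Routing or cutting a ribbon]\label{lem:route}
Let $k\ge1$ be an integer, let $G'$ be $5k$-thick, and let $R=(d_1,\ldots,d_m)$ be a ribbon of a component $K$ of $G'$. In polynomial time we can find one of the following:
\begin{enumerate}
\item an integral multiflow of value $k$ in $K$, for the demands of $R$;
\item a set of edges of capacity less than $5k$ whose deletion from $K$ separates the ends of every demand of $R$.
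\end{enumerate}
\end{lemma}
\begin{proof}
Let $d_j$ go from $s_j$ to $t_j$. We work with the faces of $K+R$. Put $p_0=\rgt(d_1)$, and $p_j=\lft(d_j)$ for $1\le j\le m$. We call $p_0,\ldots,p_m$ the \emph{ribbon faces}. For $0<j<m$, the face $p_j$ consists of $d_j$, a walk in $K$ from $t_j$ to $t_{j+1}$, the dart $-d_{j+1}$, and a walk in $K$ from $s_{j+1}$ to $s_j$.

It follows that the heads of all the darts $d_j$ are attached in corners of one face $A$ of $K$, and their tails in corners of one face $B$ of $K$. Possibly $A=B$. The supply darts of the ribbon faces are exactly the darts of $A$ and $B$. The other faces of $K+R$ are the other faces of $K$.

Let $\Delta$ be the following directed graph. Its vertices are the faces of $K+R$, with $p_0$ and $p_m$ identified. For each dart $a$ of an edge $e$ of $K$, it has the arc $a^*$, of length $u(e)$. For each $j$, it has the arc $(-d_j)^*$ from $p_j$ to $p_{j-1}$, of length $0$. It does not have the arcs $d_j^*$. The arcs of length $0$ form a directed cycle through the ribbon faces.

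\paragraph{The reference route.}
Let $\gamma$ be a shortest path from $A$ to $B$ in the dual of $K$, with lengths $u$. Let $X\subseteq V(\Delta)$ consist of the ribbon faces and the internal vertices of $\gamma$.

Delete from $K$ the edges crossed by $\gamma$, one at a time. Each deletion merges two distinct faces. At the end, the faces on $\gamma$ have become one face, whose walk visits both $t_m$ and $s_m$. Take a portion of this walk from $t_m$ to $s_m$ that repeats no dart, close it with $d_m$, and let $C$ be the resulting circulation on $K+R$. It has two properties:
\begin{enumerate}
\item[(i)] $C(d_m)=1$, and $C$ vanishes on $d_1,\ldots,d_{m-1}$ and on the edges crossed by $\gamma$.
\item[(ii)] $C(a)\le1$ for every dart $a$, and $C(a)>0$ only if $\lft(a)\in X$.
\end{enumerate}
Give each arc $a^*$ of $\Delta$ the weight $\len(a^*)-kC(a)$, and run the Bellman--Ford algorithm. There are two cases.

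\paragraph{Case 1: there is no negative cycle.}
We obtain $\phi:V(\Delta)\to\mathbb{Z}$ such that the circulation $f=kC+\partial\phi$ satisfies $f(a)\le\len(a^*)$ for every arc $a^*$ of $\Delta$. That is, $|f|\le u$ on $K$, and $f(d_j)\ge0$ for all $j$. For $r=0,\ldots,k-1$, let
\[
\phi_r=\lfloor(\phi+r)/k\rfloor,\qquad f_r=C+\partial\phi_r .
\]
Since $\sum_r\phi_r=\phi$, we have $\sum_r f_r=f$. Moreover,
\begin{equation}\label{eq:level}
f_r(a)=\left\lfloor\frac{\phi(\rgt(a))+r+f(a)}{k}\right\rfloor-\left\lfloor\frac{\phi(\rgt(a))+r}{k}\right\rfloor .
\end{equation}
So $f_r(a)$ is zero or has the sign of $f(a)$, and therefore $\sum_r|f_r(a)|=|f(a)|$.

The numbers $f_r(d_j)$ are non-negative integers, and
\[
\sum_{j=1}^m f_r(d_j)=1+\phi_r(p_m)-\phi_r(p_0)=1 .
\]
Thus $f_r$ equals $1$ on some $d_j$, and vanishes on the other demands. Its support therefore contains a path $P_r$ in $K$ from $t_j$ to $s_j$. The paths $P_0,\ldots,P_{k-1}$ form an integral multiflow. Each value of $\phi_r$ changes at most once as $r$ increases, so we only need to compute $|V(\Delta)|+1$ paths and their multiplicities.

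\paragraph{Case 2: there is a negative cycle.}
We have a closed walk $\beta$ in $\Delta$ with
\begin{equation}\label{eq:negative}
\len(\beta)<k\langle\beta,C\rangle .
\end{equation}
We first construct a closed walk $\beta'$ in $\Delta$ with
\begin{equation}\label{eq:short}
\len(\beta')<5k\qquad\text{and}\qquad\langle\beta',C\rangle\ge1 .
\end{equation}
Let $L=\len(\beta)$. If $L<5k$, take $\beta'=\beta$. Suppose that $L\ge5k$. By (ii) and \eqref{eq:negative}, the walk $\beta$ visits $X$, and we let it start there. Write
\[
\beta=\sigma_1\tau_1\cdots\sigma_q\tau_q\sigma_{q+1}
\]
greedily, as follows. The walk $\sigma_i$ is the maximal prefix of what remains that ends in $X$ and has length less than $5k/2$; it may be empty. If anything then remains, $\tau_i$ continues up to the next visit to $X$.

By maximality $\len(\sigma_i\tau_i)\ge5k/2$, so $q\le2L/(5k)$. Only the last arc of $\tau_i$ ends in $X$, so (ii) gives $\langle\tau_i,C\rangle\le1$. If also $\langle\sigma_i,C\rangle\le1$ for all $i$, then
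\[
\langle\beta,C\rangle\le2q+1\le\frac{4L}{5k}+\frac{L}{5k}=\frac Lk,
\]
contradicting \eqref{eq:negative}. So we have found a walk $\sigma$, from some $x\in X$ to some $x'\in X$, with $\len(\sigma)<5k/2$ and $\langle\sigma,C\rangle\ge2$.

We close it with a walk $\sigma'$ from $x'$ to $x$ such that $\len(\sigma')\le\len(\sigma)$ and $\langle\sigma',C\rangle\ge-1$. If $\sigma$ avoids the ribbon faces, it is a walk in the dual of $K$ between two vertices of $\gamma$. We then let $\sigma'$ follow $\gamma$. This is no longer than $\sigma$, because $\gamma$ is a shortest path, and $\langle\sigma',C\rangle=0$ by (i).

Suppose instead that $\sigma$ visits a ribbon face. For an internal vertex $z$ of $\gamma$, let $\lambda(z)$ be its distance along $\gamma$ to the nearer end, and let $\lambda=0$ on the ribbon faces. If $x$ is not a ribbon face, then the part of $\sigma$ up to its first ribbon face is a walk in the dual of $K$ from $x$ to $A$ or $B$. In any case this part has length at least $\lambda(x)$. Likewise, the part after the last ribbon face has length at least $\lambda(x')$.

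Let $\sigma'$ go from $x'$ along $\gamma$ to the nearer end, where it reaches a ribbon face. It continues along the cycle of length $0$, without repeating an arc, to the ribbon face at the end of $\gamma$ nearer to $x$, and then follows $\gamma$ to $x$. If $x'$ or $x$ is a ribbon face, the walk along the cycle simply starts or ends there. Then $\len(\sigma')=\lambda(x')+\lambda(x)\le\len(\sigma)$. By (i), only the arc $(-d_m)^*$ can contribute to $\langle\sigma',C\rangle$, and it contributes $-1$. In both situations, $\beta'=\sigma\sigma'$ satisfies \eqref{eq:short}.

We output the edges of $K$ crossed by $\beta'$. Their capacity is less than $5k$. To prove that they separate all demands of $R$, we first show that
\begin{equation}\label{eq:orth}
\langle\beta',f\rangle=0\qquad\text{for every circulation $f$ supported on $K$.}
\end{equation}
Two consecutive darts of a face of $K+R$ meet in a corner. No edge of $G+D$ inside this corner belongs to $G'$, because $K$ is a component of $G'$. So the faces of $G+D$ to the left of these two darts are joined by a dual walk that crosses no edge of $G'$. The same follows for any two darts of one face of $K+R$. By crossing the edges of $R$, it also follows for any two darts of ribbon faces. Inserting such walks turns $\beta'$ into a closed walk in the dual of $G+D$ that crosses the same darts of $G'$. Its $G'$-length is less than $5k$, so thickness gives \eqref{eq:orth}.

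Now let $Q$ be any path in $K$ from $t_j$ to $s_j$, and let $C_Q$ be the circulation formed by $d_j$ and $Q$. Let $\psi$ be the indicator function of $\{p_j,\ldots,p_{m-1}\}$. Then $C_Q-C-\partial\psi$ vanishes on $R$, so it is supported on $K$. By \eqref{eq:orth} and \eqref{eq:short},
\[
\langle\beta',C_Q\rangle=\langle\beta',C\rangle+\langle\beta',\partial\psi\rangle=\langle\beta',C\rangle\ge1 .
\]
Since $d_j^*$ is not an arc of $\Delta$, the demand edge contributes at most $0$ to the left-hand side. Hence $\beta'$ crosses an edge of $Q$.
\end{proof}

\section{The algorithm}\label{sec:algorithm}

It remains to apply the lemmas in order. We split the pockets, make the graph thick, and then treat the ribbons and the flat components.

\begin{proof}[Proof of Theorem \ref{thm:main}]
If there is no $D$-path, return the empty flow and the empty multicut. Otherwise, record a multiflow consisting of one path. We will return the best multiflow found at any point; let $N\ge1$ be its value.

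Apply Lemma~\ref{lem:pockets}(a), obtaining a set $F_1$ with $u(F_1)\le12hN$. The graph $G-F_1$ is pocket-free. For an integer $k\ge1$, a \emph{trial} consists of the following steps.
\begin{enumerate}
\item By Lemma~\ref{lem:thick}, find a set $F_2$ with $u(F_2)\le10gk$ such that $G'=G-F_1-F_2$ is $5k$-thick.
\item By Lemma~\ref{lem:ribbons}, partition the demands within the non-flat components of $G'$ into at most $10g$ ribbons.
\item Apply Lemma~\ref{lem:route} to each ribbon, always in the same graph $G'$. The trial \emph{succeeds} if some ribbon yields a multiflow of value $k$. Otherwise it \emph{fails}, and the union $F_3$ of the resulting cuts has capacity at most $50gk$.
\end{enumerate}
The trial with $k=u(E)+1$ fails, and we regard $k=0$ as a success. Binary search, maintaining a successful lower end and a failing upper end, finds a value $k$ that fails while $k-1$ succeeds. Then $k\le N+1\le2N$.

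Consider the failed trial for this $k$. For each flat component $K$ of $G'$ that contains a demand, apply Lemma~\ref{lem:pockets}(a) to $K^+$, embedded on the sphere. We obtain a multicut of $K^+$, and a multiflow whose value is within an absolute constant factor of its capacity. The components are disjoint, so these multiflows combine into one. The union $F_4$ of these multicuts therefore has capacity $O(N)$.

Every demand has its ends in different components of $G'$, or in one non-flat component, or in one flat component. So $F_1\cup F_2\cup F_3\cup F_4$ is a multicut. Its capacity is at most
\[
12hN+60gk+O(N)=O(g+1)\cdot N.\qedhere
\]
\end{proof}

Corollary~\ref{cor:gap} follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:lower}. For the vertex version we use one more feature of Lemma~\ref{lem:route}: its paths are the levels of a single potential.

\begin{proof}[Proof of Theorem \ref{thm:vertex}]
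As before, we may assume that a $D$-path exists, and we let $N\ge1$ be the size of the best family of disjoint paths found. Lemma~\ref{lem:pockets}(b) gives a vertex set $Z_1$ that splits every pocket, with $|Z_1|=O(h^2)\cdot N=O(g+1)\cdot N$.

For a trial with parameter $k$, replace every vertex $v$ by a \emph{ring}. This is a cycle of supply edges bounding a new face, with one vertex for each end of a supply or demand edge at $v$, in the given cyclic order. Ring edges have capacity $1$, and the original supply edges have capacity $5k$. The new instance is embedded on $\Surf$. To \emph{remove} a ring means to delete all of its edges.

Remove the rings of $Z_1$. The result is pocket-free. Indeed, the old faces in a pocket of the new instance form a pocket of the old instance, which some $v\in Z_1$ splits. Every face at $v$ is adjacent to the face inside the ring of $v$, so some edge of this ring splits the new pocket.

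Now perform the three steps of a trial. Each round of Lemma~\ref{lem:thick} deletes fewer than $5k$ edges, all of them ring edges, and we then remove the rings containing them. This removes the rings of a set $Z_2$ of at most $10gk$ vertices.

Suppose that the trial succeeds, with paths $P_0,\ldots,P_{k-1}$. Every vertex of the new instance is incident with only one edge outside its ring. So if $P_r$ visits the ring of $v$, then the cycle formed by $P_r$ and its demand edge uses an edge of that ring. In particular, the ring is intact, and the face $p$ inside it is a face of $K+R$. Thus $f_r(a)\ne0$ for a ring dart $a$ with $\rgt(a)=p$. Since $|f(a)|\le1$, equation~\eqref{eq:level} implies
\[
\phi(p)+r\equiv0\ \text{ or }\ -1\pmod k .
\]
Hence only two cyclically consecutive paths can visit the same ring. The paths with odd index give $\lfloor k/2\rfloor$ vertex-disjoint $D$-paths of $G$.

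It follows that the trial with $k=2|V|+2$ fails, and that binary search finds a failing trial with $k\le2N+2\le4N$. Its cuts consist of ring edges. They belong to the rings of a set $Z_3$ of at most $50gk$ vertices.

Consider a flat component of this trial that contains a demand. Shrinking its rings, and discarding the vertices of removed rings, gives a component of $G-Z_1-Z_2$, embedded on the sphere with its demands. Distinct flat components give disjoint graphs. Applying Lemma~\ref{lem:pockets}(b) to each, we obtain a set $Z_4$ of $O(N)$ vertices that meets all their $D$-paths.

Any $D$-path of $G-Z_1-Z_2$ lifts to a path in one component of the thick graph, using only the rings of its own vertices. It meets $Z_4$ if this component is flat, and $Z_3$ otherwise. So $Z_1\cup Z_2\cup Z_3\cup Z_4$ meets every $D$-path, and it has $O(g+1)\cdot N$ vertices. Lemma~\ref{lem:lower} shows that this factor is best possible.
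\end{proof}

\end{document}
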